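# Scaling laws of intermittent generalized synchronization under deterministic chaotic driving

Claude

*Autonomous unpublished manuscript*

**Abstract.** Intermittent generalized synchronization was identified numerically as on–off intermittency [Europhys. Lett. **70**, 169 (2005)]. We prove its scaling laws for a class of nonlinear, deterministically driven phase oscillators, and determine which of the laws depend on the drive. For every ergodic drive, the mean laminar length lies within constant factors of the inverse conditional Lyapunov exponent. For two coupled Bernoulli maps we obtain the threshold in closed form, together with the exact asymptotic distribution of laminar lengths, including the power −3/2, the prefactor and the cutoff. An intermittent deterministic drive replaces −3/2 by any prescribed exponent between −2 and −3/2, while the law for the mean is unchanged.

---

Interacting chaotic oscillators can synchronize in several senses, among them phase, lag, complete and generalized synchronization (GS) [1,2]. Phase and lag synchronization are both approached through intermittency [3]. Hramov and Koronovskii [4] found the same for GS in simulations of Rössler systems and Chua circuits, and named the regime intermittent generalized synchronization (IGS). For the Rössler pair, at couplings $\varepsilon$ below the threshold $\varepsilon_c$, they measured the distribution and the mean of the length $\tau$ of the synchronous (laminar) phases:

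$$\mathcal N(\tau)\propto\tau^{-3/2},\qquad \langle\tau\rangle\propto(\varepsilon_c-\varepsilon)^{-1}.\tag{1}$$

These are the laws of on–off intermittency [5]. Later studies of IGS have used simulations and probabilistic models [6].

The usual derivations of (1) linearize the response and replace the drive by noise [5,7]. Correlated or Lévy noise gives other exponents in place of −3/2 [8]. Rigorous results for nonlinear systems are less detailed. For independent noise, the two-point motion is intermittent at zero Lyapunov exponent, and its stationary measure has been estimated [9]. For an expanding drive and a prescribed invariant manifold, the mean laminar length is infinite at threshold [10]. Exit-time asymptotics are known for the corresponding linear problem [11], and some synchronization thresholds have been calculated using Cauchy distributions [12].

The work closest to our setting is that of González-Tokman and Oldfield [13] on Blaschke products over an ergodic drive. They characterize the chaotic regime by a random fixed point in the unit disc, give conditions for synchronization, and exhibit intermittency in an example with independent noise. To our knowledge, none of these works proves (1) for a nonlinear response with a deterministic drive.

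Here we prove the law for the mean, in the form $\langle\tau\rangle\asymp1/\lambda$, without any mixing, hyperbolicity or smoothness assumption on the drive. We then prove both laws (1) for an analytic drive–response pair, and show by a second example that the exponent −3/2 depends on the drive. Throughout, $c$ and $C$ are positive constants, and $a\asymp b$ means $cb\le a\le Cb$.

The drive is an invertible ergodic transformation $\theta$ of a standard probability space $(\Omega,\mathsf P)$. A noninvertible drive is replaced by its natural extension. Following the auxiliary system approach [2], we apply it to two copies of a response on the unit circle:

$$u_{n+1}=f_n(u_n),\qquad v_{n+1}=f_n(v_n),\qquad f_n=f_{\theta^n\omega}.\tag{2}$$

The map $f_\omega$ depends measurably on $\omega$ and belongs to the class $\mathcal B_L$ of Blaschke products

$$f=e^{i\psi}\prod_{i=1}^k\phi_{b_i},\quad \phi_b(z)=\frac{z-b}{1-\bar bz},\quad |b_i|<1,\quad k\ge2,\quad \max_{|u|=1}|f'(u)|\le L.\tag{3}$$

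This class arises because sinusoidal forcing of a phase generates Möbius maps [14]. For example, let $\varphi=\arg u$ obey $\dot\varphi=\omega_0+\varepsilon(x_2\cos\varphi-x_1\sin\varphi)$ and be doubled once per unit time. This response is chaotic when uncoupled. It has the form (3) for any bounded signal $(x_1,x_2)$, including one produced by a Rössler system or a Chua circuit.

Write $F_n=f_{n-1}\circ\dots\circ f_0$, and let $du$ be normalized arc length. The conditional Lyapunov exponent is

$$\lambda=\limsup_{n\to\infty}\frac1n\,\mathsf E\!\int\ln|F_n'(u)|\,du.\tag{4}$$

Let $d_n$ be the arc distance between $u_n$ and $v_n$, and fix $0<\Delta\le2\pi/(L+1)$. A *burst* is a time with $d_n\ge\Delta$. A *laminar phase* is a maximal run of times with $d_n<\Delta$. We denote by $p$ the fraction of burst times, by $\nu$ the number of laminar phases per unit time, and by $\Psi(n)$ the fraction of laminar phases with $\tau\ge n$.

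**Theorem 1.** *For every ergodic drive, almost every $\omega$ and Lebesgue-almost every $(u_0,v_0)$, the following holds. If $\lambda<0$, then $d_n\to0$. If $\lambda>0$, then $n^{-1}\ln|F_n'(u_0)|\to\lambda$, the time averages $p,\nu,\Psi,\langle\tau\rangle$ exist and are independent of the trajectory, and*

$$p\asymp\nu\asymp\lambda,\qquad \langle\tau\rangle\asymp1/\lambda.\tag{5}$$

*The constants depend only on $L$ and $\Delta$.*

Our first example is a pair of Bernoulli maps with integer multipliers $m>k\ge2$:

$$x_{n+1}=mx_n,\qquad \varphi_{n+1}=k\,\Phi_\varepsilon(\varphi_n,x_n)\pmod{2\pi}.\tag{6}$$

Here $\Phi_\varepsilon(\cdot,x)$ is the time-one map of the Adler equation $\dot\varphi=\varepsilon\sin(x-\varphi)$. It multiplies $\tan[(\varphi-x)/2]$ by $e^{-\varepsilon}$, so

$$f_n(u)=e^{ikx_n}B(e^{-ix_n}u),\qquad B(q)=\Big(\frac{q+a}{1+aq}\Big)^k,\qquad a=\tanh\frac\varepsilon2.\tag{7}$$

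The maximum of $|B'|$ on the closed disc is $ke^\varepsilon$, so below threshold we may take $L=ke^{\varepsilon_c}$. In the next two theorems the scaling statements concern $\varepsilon<\varepsilon_c$ close to $\varepsilon_c$, and the constants do not depend on $\varepsilon$ or $n$.

**Theorem 2.** *For the system (6),*

$$\lambda=\ln k-2\ln\cosh(\varepsilon/2),\qquad \varepsilon_c=2\ln\big(\sqrt k+\sqrt{k-1}\big),\tag{8}$$

*and $\langle\tau\rangle\asymp(\varepsilon_c-\varepsilon)^{-1}$. Suppose also that $m>ke^{\varepsilon_c}$. Then $\Psi(n)\asymp n^{-1/2}$ for $1\le n\le c\lambda^{-2}$. Moreover, as $\varepsilon\uparrow\varepsilon_c$ and $n\to\infty$ with $\lambda^2n$ bounded,*

$$\nu\,\Psi(n)=(1+o(1))\int_n^\infty\frac{\lambda}{\sigma\sqrt{2\pi}}\;\tau^{-3/2}\exp\Big(-\frac{\lambda^2\tau}{2\sigma^2}\Big)\,d\tau.\tag{9}$$

*Here $\sigma^2=\lim_n n^{-1}\operatorname{Var}S_n\asymp1$, and $S_n$ is the average of $\ln|F_n'|$ over the stationary ensemble of responses to a given drive trajectory.*

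The integrand in (9) is the histogram of laminar lengths per unit time. It has no adjustable constant and does not depend on $\Delta$. For $k=2$ the theorem covers every $m\ge12$ and admits $\Delta=0.1$.

Our second example has an intermittent drive. Fix $1<\alpha<2$ and put $I_j=((j+1)^{-\alpha},j^{-\alpha}]$. Let $y_n$ evolve under the Gaspard–Wang map [15], which sends $I_1$ affinely onto $(0,1]$ and $I_j$ affinely onto $I_{j-1}$ for $j\ge2$. Under its absolutely continuous invariant probability, the return times $r_i$ to $I_1$ are independent, with $\mathsf P(r_i\ge j)=j^{-\alpha}$ and mean $\bar r=\sum_{j\ge1}j^{-\alpha}$. We take $(x_n,y_n)$ as the drive and switch off the coupling in (6) whenever $y_n\in I_1$.

**Theorem 3.** *For this system $\lambda=\ln k-2(1-1/\bar r)\ln\cosh(\varepsilon/2)$. Let $\varepsilon_c$ be its positive zero, and let $m>ke^{\varepsilon_c}$. Then $\langle\tau\rangle\asymp(\varepsilon_c-\varepsilon)^{-1}$, whereas*

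$$\Psi(n)\asymp n^{-1/\alpha}\qquad\text{for }1\le n\le c\lambda^{-\alpha/(\alpha-1)}.$$

Thus a histogram with logarithmic bins of a fixed, sufficiently large ratio has exponent $-1-1/\alpha$. The ranges of the power laws in Theorems 2 and 3 are optimal up to constants, because $\sum_n\Psi(n)=\langle\tau\rangle\le C/\lambda$.

We now describe the mechanism behind these results and prove them. As in [13,14], we follow an ensemble of responses distributed with a Poisson kernel $P_z(u)=(1-|z|^2)/|u-z|^2$, where $|z|<1$. A Blaschke product carries $P_z\,du$ to $P_{f(z)}\,du$. Define

$$w=1-|z|^2,\qquad \xi=\int P_z\ln|f'|\,du,\qquad h=\xi-\ln\frac{1-|f(z)|^2}{1-|z|^2}.\tag{10}$$

Two independent members of the ensemble have mean square chordal distance $2w$. The quantity $h$ is the part of the mean logarithmic stretching $\xi$ that fails to widen the ensemble. The key fact is that this loss is always positive and of order $w$.

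**Lemma 1.** *Let $f\in\mathcal B_L$ and $g=\phi_{f(z)}\circ f\circ\phi_z^{-1}$. Then $h\asymp w$, $|g'|\ge1+cw^2$ on the circle, and $|g(\zeta)|\le(1-c(1-|\zeta|)w^2)|\zeta|$ in the disc. The constants depend only on $L$.*

*Proof.* On the circle $|f'|=\sum_iP_{b_i}$. Hence $k\le L$, $(1+|b_i|)/(1-|b_i|)\le L$, and $|f'|\ge1/L$ there. The smoothness bounds below are therefore uniform over $\mathcal B_L$. Telescoping gives

$$K(z):=\frac{1-|f(z)|^2}{1-|z|^2}=\sum_i\frac{1-|b_i|^2}{|1-\bar b_iz|^2}\prod_{j<i}|\phi_{b_j}(z)|^2.$$

So $K$ is smooth on the closed disc, $K\asymp1$, and $K=|f'|$ on the circle. The function $\xi$ is the harmonic extension of the smooth function $\ln|f'|$. Thus $h=\xi-\ln K$ is Lipschitz and vanishes on the circle, which gives $h\le Cw$.

The Blaschke product $g$ vanishes at $0$ and at $\zeta^*=\phi_z(z^*)$, where $z^*$ is a second solution of $f(z^*)=f(z)$, counted with multiplicity. Since $K\asymp1$, we have $1-|z^*|^2\asymp w$, and

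$$1-|\zeta^*|^2=\frac{w\,(1-|z^*|^2)}{|1-\bar zz^*|^2}\ge cw^2.$$

The two bounds on $g$ follow from $|g'|\ge1+P_{\zeta^*}$ on the circle and $|g(\zeta)|\le|\zeta\,\phi_{\zeta^*}(\zeta)|$ in the disc. Finally, $|\phi_z'|=P_z$ on the circle and $\int P_z\ln P_z\,du=-\ln w$. The chain rule then yields

$$h=\int\ln|g'|\,du\ge\int\ln(1+P_{\zeta^*})\,du=\ln\Big(1+\sqrt{1-|\zeta^*|^2}\Big)\ge cw.\qquad\square$$

*Proof of Theorem 1.* Suppose first that $z_{n+1}=f_n(z_n)$ has a stationary solution $z_n=z(\theta^n\omega)$ in the open disc. Let $w_n,\xi_n,h_n,g_n$ be the corresponding quantities. Drawing $u_0,v_0$ independently from $P_{z_0}$ makes (2) stationary, with a law equivalent to $\mathsf P\times du\times dv$.

This process is ergodic. Indeed, $\zeta_1=\phi_{z_0}(u_0)$ and $\zeta_2=\phi_{z_0}(v_0)$ are uniform and evolve by $G_n=g_{n-1}\circ\dots\circ g_0$. Since $\sum w_n^2=\infty$ almost surely, Lemma 1 gives $G_n\to0$ locally uniformly in the disc. The Taylor coefficients of each power of $G_n$ therefore tend to zero. Hence the iterates of $A(\omega)\zeta_1^i\zeta_2^j$, with $A$ bounded and $(i,j)\in\mathbb Z^2\setminus\{0\}$, tend to zero weakly in $L^2$. An invariant function is orthogonal to all these monomials, so it depends only on $\omega$ and is constant.

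Birkhoff's theorem now gives the time averages. It also gives $n^{-1}\ln|F_n'(u_0)|\to\mathsf E\xi_0$ boundedly, so $\lambda=\mathsf E\xi_0$. The bounded coboundary $\xi_0-h_0=\ln w_1-\ln w_0$ has zero mean. We obtain the balance relation

$$\lambda=\mathsf Eh_0\asymp\mathsf Ew_0>0.\tag{11}$$

Let $\mathsf P_\omega$ denote probability given the drive. We claim that

$$cw_t\le\mathsf P_\omega(d_t\ge\Delta,\ d_{t+1}<\Delta)\le\mathsf P_\omega(d_t\ge\Delta)\le Cw_t.\tag{12}$$

The upper bound is Chebyshev's inequality. For the lower bound, choose $u^*\ne u_t$ with $f_t(u^*)=f_t(u_t)$. Each arc joining these two points is mapped over a full turn, so its length is at least $2\pi/L$. If $v_t$ lies at distance less than $\Delta/L$ from $u^*$, then $d_t\ge(2\pi-\Delta)/L\ge\Delta$ and $d_{t+1}<\Delta$. Since $P_{z_t}\ge w_t/4$, the claim follows.

Averaging (12) and using (11) gives $c\lambda\le\nu\le p\le C\lambda$. Together with $\langle\tau\rangle=(1-p)/\nu\ge1$, this proves (5).

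It remains to treat the case with no stationary solution. The dichotomy is essentially that of [13], and we give a short argument in terms of (4). Mark by the superscript $0$ the quantities along the orbit $F_n(0)$. Then

$$\int\ln|F_n'|\,du=\sum_{j<n}\xi^0_j=\ln w_n^0+\sum_{j<n}h_j^0.\tag{13}$$

Suppose that $\limsup n^{-1}\sum_{j<n}\mathsf Ew_j^0>0$. By the Krylov–Bogolyubov theorem for continuous random maps of a compact space [16], the time-averaged laws of $(\theta^j\omega,F_j(0))$ have an invariant limit point that charges the open disc. Its normalized restriction to the open disc has marginal $\mathsf P$, by ergodicity. Two points drawn independently from its conditional law given $\omega$ form a stationary pair. By the Schwarz–Pick lemma, their bounded distance $|\phi_z(z')|$ strictly decreases unless they coincide. So the conditional law is a point mass, which is a stationary solution, contrary to assumption.

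Thus $n^{-1}\sum_{j<n}\mathsf Eh_j^0\to0$. Up to a bounded error, $-\ln w_n^0$ is the hyperbolic distance from $0$ to $F_n(0)$, which is subadditive. Kingman's theorem and (13) give $n^{-1}\ln w_n^0\to\lambda\le0$ almost surely. If $\lambda<0$, then $\sum_n\iint|u_n-v_n|^2\,du_0\,dv_0=2\sum_nw_n^0<\infty$, and so $d_n\to0$ almost everywhere. $\square$

From now on $\lambda>0$, and all probabilities refer to the stationary process. We record three facts valid for every drive.

First, let $Q(n)$ be the probability of a burst in $[0,n)$. Decomposing at the last burst gives

$$Q(n)=p+\nu\sum_{j=1}^{n-1}\Psi(j).\tag{14}$$

Second, during a laminar phase the short arc between $u_j$ and $v_j$ is mapped injectively onto the next short arc, because $L\Delta\le2\pi-\Delta$. By Lemma 1, its $P_{z_j}$-measure grows by a factor of at least $1+cw_j^2$ at each step. This measure cannot exceed one, and two independent points bound an arc of measure at most $\delta$ with probability at most $2\delta$. Hence

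$$\mathsf P_\omega(\text{no burst in }[t,t+n])\le2\exp\Big(-c\sum_{t\le j<t+n}w_j^2\Big).\tag{15}$$

Third, the sums $S_t$ satisfy $S_0=0$ and $S_{t+1}-S_t=\xi_t$, which defines them for all $t\in\mathbb Z$. Put $\kappa_t=(e^{h_t}-1)/w_t\asymp1$ and $Z_t=e^{S_t}/w_t$. By (10), $Z_{t+1}=e^{h_t}Z_t=Z_t+\kappa_te^{S_t}$. Since $\mathsf Eh_0>0$, we have $Z_t\to0$ as $t\to-\infty$. Therefore

$$\frac1{w_t}=\sum_{j<t}\kappa_je^{S_j-S_t},\qquad H_{t,n}:=\sum_{j=t}^{t+n-1}h_j=\ln\Big(1+w_t\sum_{j=t}^{t+n-1}\kappa_je^{S_j-S_t}\Big).\tag{16}$$

The next lemma uses (16) to show that $\Psi(n)$ is comparable to the reciprocal of the expected maximum of $S$ over $n$ steps. Related links between maxima, exponential sums and persistence appear in [17].

Let $\mathcal F_t$ be a filtration of the drive, with conditional expectations $\mathsf E_t$. Let $X_t$ have adapted increments, with $X_0=0$, and let $\mathcal R\subset\mathbb Z$ be a nonempty adapted random set. The filtration, the increments and $\mathcal R$ are assumed stationary under $\theta$. Put $M_{t,n}=\max_{0\le j\le n}(X_{t+j}-X_t)$.

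**Lemma 2.** *Suppose that for some $A\ge1$, $\gamma\in[1/2,1)$ and $\eta\in(0,1/2]$, and for all $t,n,j$:*

1. *$|S_t-X_t|\le A$.*
2. *$\mathsf E_tM_{t,n}\le A(n^\gamma+\lambda n)$ always, and $\mathsf E_tM_{t,n}\ge n^\gamma/A-A$ when $t\in\mathcal R$.*
3. *$\mathsf E_t[e^{\eta(X_{t+j}-X_t)};\ \mathcal R\cap(t,t+j]=\emptyset]\le Ae^{-j/A}$ when $t\in\mathcal R$.*

*Then $\Psi(n)\asymp n^{-\gamma}$ for $1\le n\le c\lambda^{-1/(1-\gamma)}$, with constants depending only on $A,\gamma,\eta,L,\Delta$.*

*Proof.* The variable $\tilde w_t=(\sum_{j\le t}e^{X_j-X_t})^{-1}\le1$ is adapted. By (16), $\tilde w_t\asymp w_t$ and

$$M_{t,n}+\ln\tilde w_t-C\le H_{t,n}\le M_{t,n}+\ln n+C.\tag{17}$$

For $b\ge1$, let $\Pi(n,b)$ be the probability that $\tilde w_t\ge e^{-b}$ for some $t\in\mathcal R\cap[0,n)$. Take $N=n+\lceil C_1b^{1/\gamma}\rceil$ with $C_1$ large. At the first such time, hypothesis 2 and (17) give $\mathsf E_tH_{t,N}\ge N^\gamma/(2A)$. But $h\ge0$, and $\mathsf EH_{0,2N}=2\lambda N$ by (11). Hence

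$$\Pi(n,b)\le4A\lambda N^{1-\gamma}\le C\lambda(n^{1-\gamma}+b).\tag{18}$$

Taking $n=1$ and summing over levels $b$ gives $\mathsf E[\tilde w_0^\eta;\ 0\in\mathcal R]\le C\lambda$. Let $\operatorname{age}(t)$ be the time since the last point of $\mathcal R$ in $(-\infty,t]$. Since $\tilde w_{t+j}\le\tilde w_te^{X_{t+j}-X_t}$, hypothesis 3 gives

$$\mathsf E[\tilde w_0^\eta;\ \operatorname{age}(0)=j]\le C\lambda e^{-j/A},\qquad \mathsf E\tilde w_0^\eta\le C\lambda.\tag{19}$$

To bound $Q(n)$ above, call $t$ *active* if $\tilde w_t\ge n^{-2}$ and $\operatorname{age}(t)\le A\ln n$. By (19), $\mathsf E[\tilde w_t;\ t\text{ inactive}]\le C\lambda/n$. By (12), the probability of a burst at an inactive time in $[0,n)$ is then at most $C\lambda$. The increments of $X$ are bounded, so an active time lies at most $A\ln n$ steps after a point of $\mathcal R$ at which $\tilde w\ge n^{-C}$. Thus (18) gives $Q(n)\le C\lambda n^{1-\gamma}$.

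For the lower bound, (11) and (19) give $\mathsf E\tilde w_0\ge c\lambda$ and $\mathsf E[\tilde w_0;\ \tilde w_0<\delta]\le C\sqrt\delta\,\lambda$. So $\mathsf P(\tilde w_0\ge\delta)\ge c\lambda$ for a small fixed $\delta$. Let $T$ be the first time $t\ge0$ with $\tilde w_t\ge\delta$. On $\{T<n\}$, the number of such times in $[0,n)$ is at most $CH_{T,n}$. Taking expectations and using (17) and hypothesis 2,

$$c\lambda n\le C\,\mathsf P(T<n)\,(n^\gamma+\lambda n).$$

The time $T$ depends only on the drive, so (12) gives $Q(n)\ge c\,\mathsf P(T<n)$. Hence $Q(n)\ge c\lambda n^{1-\gamma}$ for $n\le\lambda^{-1/(1-\gamma)}$.

Finally we use (14), the relation $\nu\asymp\lambda$ and the monotonicity of $\Psi$. They give $n\Psi(n)\le Cn^{1-\gamma}$. For an integer $J$ with $Jn\le\lambda^{-1/(1-\gamma)}$, they also give

$$Jn\,\Psi(n)\ge\frac{Q(Jn)-Q(n)}\nu\ge(cJ^{1-\gamma}-C)\,n^{1-\gamma}.$$

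A large fixed $J$ completes the proof. $\square$

We now construct $X$ for both examples at once. Let $a_n$ and $B_n$ be as in (7), with $a_n=0$ when the coupling is off. In the variable $q_n=e^{-ix_n}z_n$,

$$q_{n+1}=e^{-i(m-k)x_n}B_n(q_n).\tag{20}$$

On the circle $|B_n'(q)|=k(1-a_n^2)/|1+a_nq|^2$. Harmonic extension of its logarithm gives

$$\xi_n=\ell_n+\chi_n,\qquad \ell_n=\ln[k(1-a_n^2)],\qquad \chi_n=-2\operatorname{Re}\ln(1+a_nq_n).$$

Write $x_t=2\pi\sum_{j\ge1}e_{t+j}m^{-j}$, with independent uniform digits $e_j$, $j\in\mathbb Z$. Let $\mathcal F_t$ be generated by $e_j$ and $a_j$ for $j\le t$. We claim that, for $m>L$,

$$|\mathsf E_t\chi_n-\chi_n\mathbf 1_{n<t}|\le Cm^{-|n-t|}.\tag{21}$$

Consider first the orbit started from $q=0$ at a time $t-N\le t$, with $\chi=0$ before that time. Fix the digits up to $t$ and all the $a_j$. Then $x=x_t$ is uniform on $[0,2\pi)$, and each $x_n$ equals $m^{n-t}x$ plus a real constant, modulo $2\pi$.

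We continue the drive phase into the complex plane, a device due to Herman; related averages for Blaschke products were computed by Pujals, Robert and Shub [18]. By (20) and induction, $q_n$ is analytic for $\operatorname{Im}x\le0$, and

$$|q_n|\le\exp\big((m-k)m^{n-1-t}\operatorname{Im}x\big).$$

Also $|\ln(1+a_nq_n)|\le C|q_n|$. Deforming $[0,2\pi]$ into two downward vertical rays bounds the integral of $\ln(1+a_nq_n)$ by $Cm^{t-n}$. This proves (21) for $n\ge t$, using only $m>k$.

With $t=N=0$, this estimate and (13) give $\lambda=\mathsf E\ell_0$ for every $\varepsilon$. That is the formula for $\lambda$ in Theorems 2 and 3. Its zero at $\varepsilon_c$ is simple, so Theorem 1 gives the law for $\langle\tau\rangle$ in both cases.

For real $x$, (20) gives $|\partial_xq_{n+1}|\le(m-k)m^{n-t}+L|\partial_xq_n|$. By induction, $|\partial_xq_n|\le m^{n-t}(m-k)/(m-L)$. This proves (21) for $n<t$. As $N\to\infty$, the orbit converges in probability to the stationary one, by stationarity and $G_N\to0$. So (21) holds for the stationary orbit too.

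We apply Gordin's martingale construction [19]. By (21), the sum $\Gamma_t=\sum_n(\mathsf E_t\chi_n-\chi_n\mathbf 1_{n<t})$ obeys $|\Gamma_t|\le C_0$, uniformly near $\varepsilon_c$. Define

$$D_t=\sum_n(\mathsf E_t-\mathsf E_{t-1})\chi_n=\chi_{t-1}+\Gamma_t-\Gamma_{t-1}.\tag{22}$$

Let $Y_0=R_0=0$, with increments $Y_t-Y_{t-1}=D_t$ and $R_t-R_{t-1}=\ell_{t-1}$. Then $X=Y+R$ satisfies hypothesis 1. The $D_t$ are bounded martingale differences, so the Doob and Azuma–Hoeffding inequalities give

$$\mathsf E_t\max_{j\le n}(Y_{t+j}-Y_t)^2\le Cn,\qquad \mathsf E_te^{\eta(Y_{t+j}-Y_t)}\le e^{C\eta^2j}.\tag{23}$$

*Proof of Theorem 3.* Take $\mathcal R=\{t:y_t\in I_1\}$ and $\gamma=1/\alpha$. On $\mathcal R$ we have $\ell_t=\ln k$. Off $\mathcal R$ we have $\ell_t=-\rho$, where $\rho\to\ln k/(\bar r-1)>0$ as $\varepsilon\to\varepsilon_c$. Hypothesis 3 therefore follows from (23) for small $\eta$.

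Over a return cycle of length $r_i$, the process $R$ changes by $\lambda\bar r-\rho(r_i-\bar r)$, and it never exceeds its initial value by more than $\ln k$. Starting from any time, $R$ decreases until the next point of $\mathcal R$. Put $V_l=\sum_{i\le l}(r_i-\bar r)$. Splitting $r_i$ at $n^\gamma$ and using Doob's inequality for the bounded part,

$$\mathsf E\max_{l\le n}|V_l|\le2\big(n\,\mathsf E[r_1^2;\ r_1\le n^\gamma]\big)^{1/2}+2n\,\mathsf E[r_1;\ r_1>n^\gamma]\le Cn^\gamma.$$

With (23), this gives the upper bound in hypothesis 2.

By the stable limit theorem, $l^{-\gamma}V_l$ converges in law to an $\alpha$-stable variable, whose support is the whole line since $\alpha>1$. Start at $t\in\mathcal R$ and take $l=\lfloor n/\bar r\rfloor$. For large $n$, the event $V_l\le-l^\gamma$ has probability at least $c$. On this event $l$ cycles end within $n$ steps, and $R$ gains at least $\rho l^\gamma$. Thus $\mathsf E_tM_{t,n}\ge cn^\gamma-C\sqrt n$. Since $\gamma>1/2$, hypothesis 2 holds and Lemma 2 applies. $\square$

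*Proof of Theorem 2.* Now $R_t=\lambda t$. Take $\mathcal R=\mathbb Z$ and $\gamma=\eta=1/2$. Hypothesis 3 is trivial, and (23) gives the upper bound in hypothesis 2. The rest of the proof has four steps.

*Step 1: the fluctuations are nondegenerate.* For $q,q'$ in the closed disc, (7) gives

$$1-B(q)\overline{B(q')}=(1-q\overline{q'})\,\langle\mathbf e(q),\mathbf e(q')\rangle,\qquad \mathbf e(q)=\frac{\sqrt{1-a^2}}{1+aq}\big(\phi_{-a}(q)^i\big)_{0\le i<k}.$$

Here $\|\mathbf e(q)\|^2=K(q)\le e^{\xi(q)}$, where $K$ and $\xi$ refer to $B$. By the Cauchy–Schwarz inequality,

$$|1-B(q)\overline{B(q')}|^2\le e^{\xi(q)+\xi(q')}\,|1-q\overline{q'}|^2.\tag{24}$$

The two vectors are parallel only if $q=q'$. By compactness, the right side can be multiplied by a factor $1-c_\delta<1$ whenever $|q-q'|\ge\delta$.

At $\varepsilon=\varepsilon_c$, the partial sums of $\xi$ along every orbit of $B$ are unbounded. To see this, note that $B(1)=1$ and $\xi(1)=\ln k-\varepsilon_c<0$. If the sums were bounded, (24) with $q'=1$ would force the orbit to converge to $1$. The sums would then tend to $-\infty$, a contradiction.

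By compactness there is an $N_0$ such that, from every starting point, some partial sum of at most $N_0$ terms exceeds $2C_0+2$ in modulus. If the next $N_0+N_1$ digits vanish, with $N_1$ large and fixed, then (20) closely follows an orbit of $B$ for $N_0$ steps. For $\varepsilon$ near $\varepsilon_c$, continuity and (22) then give $\max_{j\le N_0}|Y_{t+j}-Y_t|\ge1$. Doob's maximal inequality yields

$$\mathsf E_t(Y_{t+N_0}-Y_t)^2\ge m^{-N_0-N_1}.$$

Consequently $\sigma^2=\mathsf ED_0^2\asymp1$. For $n\ge N_0$, the increment $Y_{t+n}-Y_t$ has conditional mean zero, variance at least $cn$, and fourth moment at most $Cn^2$. By Hölder's inequality, its positive part has conditional mean at least $c\sqrt n$. This completes hypothesis 2, and Lemma 2 gives $\Psi(n)\asymp n^{-1/2}$.

*Step 2: the conditional variance does not depend on the past.* We show that, uniformly in the conditioning,

$$\mathsf E_0Y_N^2=N(\sigma^2+o(1))\qquad\text{as }N\to\infty,\ \lambda\to0.\tag{25}$$

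Compare $q_n$ with the orbit $q_n^0$ started from $q_0^0=0$. The latter satisfies (21) for $t\ge0$. It therefore has its own martingale $Y^0$, which is independent of $\mathcal F_0$.

Let $V$ be the number of times $n\in[0,N]$ with $|q_n-q_n^0|\ge\delta$. If $V>0$, iterate the strict form of (24) up to the last such time $n$. Since $|1-q\overline{q'}|\ge|q-q'|$, we get

$$\delta^2\le(1-c_\delta)^{V-1}e^{S_n+S_n^0}.$$

By (23), $\mathsf E_0V\le C_\delta(\sqrt N+\lambda N)=o(N)$. As $\delta$ is arbitrary, $\sum_{n=0}^N\mathsf E_0(\chi_n-\chi_n^0)^2=o(N)$.

In the series (22) for $D_t-D_t^0$, the terms with $|n-t|>J$ total $O(m^{-J})$. Each operator $\mathsf E_t-\mathsf E_{t-1}$ is an $L^2$ contraction. Hence

$$\mathsf E_0(Y_N-Y_N^0)^2=\sum_{t=1}^N\mathsf E_0(D_t-D_t^0)^2=o(N).$$

So $\mathsf E_0Y_N^2$ differs by $o(N)$ from the nonrandom number $\mathsf E(Y_N^0)^2$. Its mean is $N\sigma^2$, which proves (25).

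To prove (9), we may pass to a subsequence along which $\lambda\sqrt n\to\beta\ge0$ and $\sigma$ converges. We keep the symbol $\sigma$ for the limit. The martingale invariance principle [20] states that martingale arrays with uniformly vanishing increments, and with accumulated conditional variances tending to $\sigma^2s$, converge to $\sigma W_s$, where $W$ is standard Brownian motion. Apply it to blocks of length $\lfloor n^{1/4}\rfloor$ and use (25). Conditionally on $\mathcal F_t$, and uniformly in the conditioning,

$$n^{-1/2}\big(X_{t+\lfloor sn\rfloor}-X_t\big)\Rightarrow\sigma W_s+\beta s.\tag{26}$$

The maxima are uniformly integrable by (23). So $n^{-1/2}\mathsf E_tM_{t,\lfloor sn\rfloor}$ converges, locally uniformly in $s$, to $\mu(s)=\mathsf E\max_{r\le s}(\sigma W_r+\beta r)$.

*Step 3: a renewal equation.* Let $T$ be the first time $t\ge0$ with $\tilde w_t\ge n^{-2}$, and put

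$$U_n(s)=\frac{\mathsf P(T<sn)}{\lambda\sqrt n}.$$

By (18), $U_n(s)\le C(1+\sqrt s)$. Fix $s>0$ and let $N=\lfloor sn\rfloor$. By (19), $\mathsf E[w_t;\ t<T]\le C\lambda/n$. Thus the times before $T$ contribute only $O(\lambda)$ to $\mathsf EH_{0,N}$, and by (12) only $O(\lambda)$ to $Q(N)$. Using (11) and (17),

$$\lambda N=\mathsf EH_{0,N}=\mathsf E\big[M_{T,N-T}+O(\ln n);\ T<N\big]+O(\lambda).$$

Divide by $\lambda n$. Since $\mu$ is continuous and $\mu(0)=0$, every vague limit point $dU$ of the measures $dU_n$ satisfies

$$\int_{[0,s]}\mu(s-r)\,dU(r)=s\qquad(s>0).\tag{27}$$

The maximum of $\sigma W_r+\beta r$ up to an independent exponential time of rate $\vartheta$ is exponentially distributed, with rate

$$\Lambda(\vartheta)=\frac{\sqrt{\beta^2+2\sigma^2\vartheta}-\beta}{\sigma^2}=\int_0^\infty(1-e^{-\vartheta r})\,\frac{e^{-\beta^2r/(2\sigma^2)}}{\sigma\sqrt{2\pi}\,r^{3/2}}\,dr.$$

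So $\mu$ has Laplace transform $1/(\vartheta\Lambda)$, and (27) gives $\int e^{-\vartheta s}dU(s)=\Lambda(\vartheta)/\vartheta$. This determines the limit: $U_n\to U$, where $U(0)=0$ and

$$U'(s)=\int_s^\infty\frac{e^{-\beta^2r/(2\sigma^2)}}{\sigma\sqrt{2\pi}\,r^{3/2}}\,dr.\tag{28}$$

*Step 4: a burst follows soon after $T$.* Fix $0<\delta<s$. By Lemma 1 and the Cauchy–Schwarz inequality,

$$\sum_{0\le j<\lfloor\delta n\rfloor}w_{T+j}^2\ge c\max_{1\le i\le\delta n}\frac{H_{T,i}^2}{i}.$$

Restrict the maximum to $i\ge\delta'n$. By (17) and (26), conditionally on $\mathcal F_T$ it converges in law to

$$\sup_{\delta'\le r\le\delta}\ \frac1r\Big(\max_{r'\le r}(\sigma W_{r'}+\beta r')\Big)^2.$$

This tends to infinity almost surely as $\delta'\to0$, by the law of the iterated logarithm at zero. Since $T$ depends only on the drive, (15) shows that a burst occurs in $[T,T+\delta n]$ with conditional probability tending uniformly to one.

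All limit points of $Q(\lfloor sn\rfloor)/(\lambda\sqrt n)$ therefore lie between $U(s-\delta)$ and $U(s)$. Letting $\delta\to0$ shows that this ratio converges to $U(s)$. By (14), $Q$ is concave with increments $\nu\Psi$. Convergence of concave functions implies convergence of their slopes wherever the limit is differentiable. Hence $\sqrt n\,\nu\Psi(n)/\lambda\to U'(1)$, and the substitution $\tau=nr$ in (28) gives (9). $\square$

The exponent −1 in (1) also requires $\lambda$ to cross zero linearly, and this can fail. Take identical maps, $m=k=2$, in (6). Then (20) becomes $q_{n+1}=B(q_n)$. For $0<\varepsilon<\ln2$ it has the fixed point $q=r^2$, where $0<r<1$ and $(1-r)^2/r=(1-3a)/a$. As $\varepsilon\uparrow\ln2$, (11) gives $\lambda\asymp1-r^4\asymp(\ln2-\varepsilon)^{1/2}$. Theorem 1 then gives $\langle\tau\rangle\asymp(\ln2-\varepsilon)^{-1/2}$.

To summarize, the two laws of IGS have different origins. For responses of the form (3), the law $\langle\tau\rangle\asymp1/\lambda$ follows from the balance (11) between stretching and folding, and it holds for every ergodic drive. The distribution of laminar lengths reflects the fluctuations of the accumulated stretching. Diffusive fluctuations give the exponent −3/2 and the asymptotic law (9), while an intermittent drive gives any exponent between −2 and −3/2.

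The form (3) of the response is essential to the proofs. Theorem 1 admits the Rössler system and the Chua circuit as drives, but not as responses, so for the particular pairs simulated in [4] the laws (1) remain numerical observations.
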